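\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\sym}[2]{\left[\frac{#1}{#2}\right]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
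\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The spin of a Galois module]{The spin of a Galois module and level-raising at one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
To any mod $p$ Galois module, $p$ odd, we attach a spin that records how its Selmer group changes when one more prime may ramify. Assuming a short character sum conjecture, we prove that the spin is equidistributed subject only to the reciprocity law. Under the same conjecture we deduce a level-raising density theorem for every rigid two-dimensional representation with large residual image, even or odd. We also deduce that Mazur's Eisenstein Hecke algebra has rank one with density $1-1/p$ for every $p\geq5$.
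\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Let $k$ be a number field and $\F$ a finite field of odd characteristic $p$, and let $\rhobar:G_k\to\GL_2(\F)$ be a representation whose image contains $\SL_2(\F)$. Ramakrishna's method \cite{R1,R3} lifts such representations, even or odd, to characteristic zero. One fixes a determinant and imposes formally smooth deformation conditions at finitely many places, chosen so that the Selmer and dual Selmer groups of $\Ad^0(\rhobar)$ vanish. The deformation ring is then $W(\F)$, and we call the resulting lift $\rho:G_k\to\GL_2(W(\F))$ \emph{rigid}.

We study what happens when one further prime is allowed to ramify. Call a prime $v\nmid p$ outside the level \emph{eligible} if either
\begin{enumerate}
\item[(a)] $Nv\not\equiv\pm1\bmod p$ and the eigenvalues of $\rhobar(\Frob_v)$ have ratio $Nv$, or
\item[(b)] $Nv\equiv1\bmod p$ and $\rhobar(\Frob_v)$ has order $p$ modulo scalars.
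\end{enumerate}
Let $R^{(v)}$ be the deformation ring obtained by imposing the Steinberg condition at $v$. We say that $v$ \emph{raises the level simply} if $R^{(v)}\cong W(\F)$ and the corresponding unique lift is ramified at $v$.

For his even representation onto $\SL_2(\Z_3)$, Ramakrishna \cite{R2} predicted that two thirds of the eligible primes have this property. Fischer and Uttenthal \cite{FU} deduced this from a conjecture on short character sums, using the arithmetic of the quartic field of discriminant $349^2$. For a general $\rhobar$ it does not seem to have been known, even conditionally, that the property holds infinitely often, or that it fails infinitely often. This lack of control over a single prime is what led Khare, Larsen and Ramakrishna \cite{KLR1} to add primes in pairs.

We settle the general problem under the same kind of hypothesis as in \cite{FIMR,KM,FU}. Conjecture $C_d$, stated in Section \ref{short}, asks for a power saving in sums of a Dirichlet character of order $p$ and conductor $r$ over intervals of length $r^{1/d}$.

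\begin{theorem}\label{main}
Assume Conjecture $C_d$ for all $d$, and let $\rho$ be rigid. In every Chebotarev class of eligible primes, the primes that raise the level of $\rho$ simply have relative density $1-1/\#\F$.
\end{theorem}

\noindent
In the modular case, Ribet's theorem \cite{Ribet} provides a level-raised newform but does not say how many there are. We find how often there is only one.

\begin{corollary}\label{ribet}
Let $A/\Q$ be a semistable elliptic curve of conductor $N$, let $p$ be sufficiently large in terms of $A$, and assume Conjecture $C_d$ for all $d$. Consider the primes $q\not\equiv\pm1\bmod p$ with $a_q(A)\equiv\pm(q+1)\bmod p$. For a proportion $1-1/p$ of them, exactly one newform in $S_2(\Gamma_0(Nq),\overline{\Q}_p)$ has residual representation $A[p]$. For a proportion $1/p$ there are at least two.
\end{corollary}

\noindent
The method also applies in the residually reducible case. For primes $p\geq5$ and $N\equiv1\bmod p$, let $\mathbb{T}^0_N$ be the completion of the weight $2$ cuspidal Hecke algebra of level $\Gamma_0(N)$ at the Eisenstein maximal ideal over $p$. Mazur \cite[p. 140]{Mazur} asked what can be said about its rank. Merel \cite{Merel} showed that the rank is $1$ exactly when $\prod_{i=1}^{(N-1)/2}i^i$ is not a $p$-th power modulo $N$. The next theorem confirms the first case of the distribution proposed by Wake and Wang-Erickson \cite[\S1]{WWE}.

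\begin{theorem}\label{eisenstein}
Let $p\geq5$, and assume Conjecture $C_d$ for $d=(p-1)(p-3)/2$. Among the primes $N\equiv1\bmod p$, those with $\operatorname{rank}_{\Z_p}\mathbb{T}^0_N=1$ have density $1-1/p$.
\end{theorem}

\noindent
By a theorem of Calegari and Emerton \cite{CE}, it follows that the $p$-class group of $\Q(N^{1/p})$ is non-cyclic for a proportion at least $1/p$ of these primes.\\

\noindent
All of these results come from one theorem, which we now describe. Let $M$ be any finite $\F_p[G_k]$-module with local conditions $\mathcal{N}_v\subset H^1(k_v,M)$, almost all of them the unramified condition. Write $\Sel$ for its Selmer group and $\Sel^*$ for the dual Selmer group, which has coefficients in $M^*=\Hom(M,\mu_p)$. Let $K/k$ be any finite Galois extension such that $G_K$ acts trivially on $M$ and $\mu_p$, and all classes in $\Sel$ and $\Sel^*$ vanish on $G_K$.

Fix $g\in\Gal(K/k)$, let $F$ be its fixed field, and put $n=[F:\Q]$. Let $\mathcal{C}_g$ be the set of primes of $F$ that have degree $1$ over $\Q$ and Artin symbol $g$ in $K/F$. Put
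\begin{align*}
U_g&=\{u\in\Hom(\mu_p,M)^g: z^*(g)\circ u\text{ is trivial for all }z^*\in\Sel^*\},\\
V_g&=M/\big((g-1)M+\{z(g):z\in\Sel\}\big).
\end{align*}
Suppose $\fq\in\mathcal{C}_g$ lies over the prime $v$ of $k$. A global class that satisfies the local conditions away from $v$ is determined modulo $\Sel$ by its restriction to inertia at $v$, which is an element of $U_g$. Evaluating the class at Frobenius gives a linear map
\[
\spin_\fq:U_g\longrightarrow V_g
\]
(see Definition \ref{spindef}). A linear form in this map is given by a tensor $t=\sum u_i\otimes\phi_i$ with $u_i\in U_g$ and $\phi_i\in\Hom(V_g,\F_p)$, and we write $\spin_\fq(t)=\sum\phi_i(\spin_\fq u_i)$. Define two functions $G_\Q\to\Hom(\mu_p,\F_p)$ by
\begin{equation}\label{at}
a_t(\sigma)=\mathbf{1}_{G_k}(\sigma)\sum_i\phi_i\circ(\sigma u_i)-\sum_i\phi_i\circ u_i,
\qquad c_t(\sigma)=a_t(\sigma)+\sigma a_t(\sigma^{-1}).
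\end{equation}

\begin{theorem}\label{general}
With finitely many primes removed from $\mathcal{C}_g$, the following hold.
\begin{enumerate}
\item If $c_t$ vanishes identically, then $\spin_\fq(t)$ depends only on the class of $\fq$ in a fixed ray class group of $F$.
\item Otherwise, let $d=\frac n2\,\#\{\sigma\in G_\Q/G_F:c_t(\sigma)\neq0\}$ and assume Conjecture $C_d$. Then there is $\delta>0$ such that
\[
\sum_{\fq\in\mathcal{C}_g,\ N\fq\leq X}e^{2\pi i\spin_\fq(t)/p}\ll X^{1-\delta}.
\]
The estimate remains valid when $\fq$ is restricted to a ray class of $F$.
\end{enumerate}
\end{theorem}

\noindent
Since $K$ may be enlarged freely, this determines the distribution of the spin in every Chebotarev class, abelian or not. For most irreducible modules the spin is a uniformly random matrix.

\begin{corollary}\label{matrix}
Assume Conjecture $C_d$ for all $d$. Suppose that $M$ is irreducible with endomorphism field $\F$, that the $\mathcal{N}_v$ are $\F$-subspaces, and that $M$ is not isomorphic to $\F_p$, $\mu_p$ or $M^*$. Then $\spin_\fq$ is equidistributed in $\Hom_\F(U_g,V_g)$ as $\fq$ runs over $\mathcal{C}_g$.
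\end{corollary}

\noindent
We also find that one prime suffices to increase an adjoint Selmer rank, where \cite{KLR1} allows two.

\begin{corollary}\label{oneprime}
Assume Conjecture $C_d$ for all $d$, and give $\Ad^0(\rhobar)$ any $\F$-linear local conditions. Take a Chebotarev class of eligible primes at which all classes in $\Sel$ and $\Sel^*$ are locally trivial. Imposing the Steinberg condition at a prime of this class increases $\dim_\F\Sel$ by $1$ with relative density $1/\#\F$, and leaves it unchanged otherwise.
\end{corollary}

\noindent
The spin of a prime ideal was introduced by Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR} for one automorphism of a cyclic field. Koymans and Milovic \cite{KM} treated products of quadratic spins in Galois fields, cubic spins appear in \cite{KU}, and \cite{FU} treats one non-Galois field. A general notion of spin, and its relation to Selmer classes, appears in the work of Smith \cite{Smith} on twists with many prime factors. We follow the analytic strategy of \cite{FIMR}: their sieve, their summation along lines, and their use of H\"older's inequality.

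Two points make the general case possible. First, we express $\spin_\fq(t)$ as a product of residue symbols indexed by pairs of embeddings of $F$, with no assumption on the units or the class group, and we show that only the symmetrization $c_t$ matters. Second, we compute the resulting character on a line at every prime where just one pair of conjugates collides, whatever the power of that prime in the discriminant. This removes the need to count squarefull norms, which is a main difficulty in \cite{KM,FU}. We do not remove Conjecture $C_d$. It is used only for the sums of type I.

\section{Notation}
Number fields are subfields of $\overline{\Q}$, and $N$ denotes the absolute norm. We put $\psi(j)=e^{2\pi ij/p}$ for $j\in\F_p$, and
\[
\widehat\mu=\Hom(\mu_p,\F_p),\qquad M(-1)=\Hom(\mu_p,M),\qquad M^\vee=\Hom(M,\F_p).
\]
If $x\in E^\times$ and $u:\mu_p\to M$ is $G_E$-equivariant, then $u_*(x)\in H^1(E,M)$ is the image under $u$ of the Kummer class of $x$.

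The letter $S$ denotes a finite set of rational primes containing $p$. The \emph{$S$-type} of $x\in E^\times$ is its class in the finite group $\prod_{w\mid S}E_w^\times/E_w^{\times p}$. Implied constants may depend on $\varepsilon$ and on the fixed data, such as $p$, $F$, $S$ and the modulus chosen in Section \ref{spinsection}.

\section{The power residue symbol}\label{residue}
Let $E$ be a number field, and let $a\in\widehat\mu$ be fixed by $G_E$. Let $\fL\nmid S$ be a prime of $E$ and $y$ an $S$-integer. If $\fL\mid y$, we put $[y/\fL]_a=0$. If $\fL\nmid y$ and $a=0$, we put $[y/\fL]_a=1$. In the remaining case $\mu_p\subset E$, and we put
\[
\sym{y}{\fL}_a=\psi(a(\zeta)),\qquad\text{where }\zeta\in\mu_p,\quad \zeta\equiv y^{(N\fL-1)/p}\bmod\fL.
\]
For a non-zero $S$-integer $x$, let $[y/x]_a$ be the product of $[y/\fL]_a^{v_\fL(x)}$ over the primes $\fL\nmid S$ dividing $x$. This symbol is completely multiplicative in $x$ and in $y$, and $[y/x]_a[y/x]_{a'}=[y/x]_{a+a'}$.

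For non-zero $S$-integers $x$ and $y$ we have
\begin{equation}\label{recip}
\sym yx_a=\eta\sym xy_a,
\end{equation}
where $\eta$ is a $p$-th root of unity depending only on $a$ and the $S$-types of $x$ and $y$. Indeed, both sides vanish if $x$ and $y$ share a prime outside $S$, and the case $a=0$ is trivial. Otherwise $E$ is totally complex, and \eqref{recip} is the product formula for Hilbert symbols \cite[Ch. VI, \S8]{Neukirch}.

Now let $F$ be any number field unramified outside $S$. Let $n$ be its degree and $\Omega$ the set of its embeddings into $\overline{\Q}$.

\begin{definition}
A \emph{weight} is a $G_\Q$-equivariant function $a$ from the ordered pairs of distinct elements of $\Omega$ to $\widehat\mu$. Its transpose is $a^T(\omega,\omega')=a(\omega',\omega)$, and its \emph{symmetrization} is $c=a+a^T$. For $S$-integers $\alpha\neq0$ and $\beta$ of $F$, put
\[
\langle\alpha,\beta\rangle_a=\prod_{(\omega,\omega')}\sym{\omega'\beta}{\omega\alpha}_{a(\omega,\omega')}.
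\]
The product runs over representatives of the $G_\Q$-orbits of pairs, and each symbol is taken in the field $E_{\omega,\omega'}=\omega(F)\,\omega'(F)$.
\end{definition}

\noindent
By equivariance, the representatives do not matter. From \eqref{recip} we obtain
\begin{equation}\label{swap}
\langle\beta,\alpha\rangle_a=\eta\langle\alpha,\beta\rangle_{a^T},\qquad
\langle\alpha,\beta\rangle_a\langle\beta,\alpha\rangle_a=\eta\langle\alpha,\beta\rangle_c,
\end{equation}
where $\eta$ is a $p$-th root of unity depending only on $a$ and the $S$-types of $\alpha$ and $\beta$.

To compute at a rational prime $\ell\notin S$, we fix an embedding $\overline{\Q}\to\overline{\Q}_\ell$. It selects a prime $\fL_{\omega,\omega'}$ of each $E_{\omega,\omega'}$, and it gives an action of $\Frob_\ell$ on $\Omega$. A product over the $G_\Q$-orbits of pairs and the primes above $\ell$ is then the same as a product over the $\Frob_\ell$-orbits of pairs, with $(\omega,\omega')$ contributing the prime $\fL_{\omega,\omega'}$. The degree of this prime is the length of the orbit.

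\section{The spin symbol}\label{spinsection}
We first attach a symbol on ideals to any weight $a$. Enlarge $S$ so that the primes above it generate the class group of $F$. Let $m$ be a power of $\prod_{\ell\in S}\ell$, so large that $1+m\OO_{F_w}\subset F_w^{\times p}$ for all $w\mid S$. A \emph{ray class} will mean a ray class of modulus $m\infty$.

For each ray class $\cR$, fix $\alpha_\cR\in\OO_F$ with $(\alpha_\cR)=\fa_\cR\fd_\cR$, where $\fa_\cR\in\cR$ and $\fd_\cR$ is supported above $S$. Every integral ideal $\fa\in\cR$ satisfies $\fa\fd_\cR=(\alpha)$ for some $\alpha$ with $\alpha/\alpha_\cR\equiv1\bmod m\infty$. We call such an $\alpha$ a \emph{normalized generator} of $\fa$. The normalized generators of the integral ideals in $\cR$ are exactly the elements
\begin{equation}\label{normalized}
\alpha\in\alpha_\cR+m\fd_\cR\quad\text{with }\alpha/\alpha_\cR\text{ totally positive},
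\end{equation}
and they all have the same $S$-type.

\begin{definition}
For an integral ideal $\fa$ prime to $S$, put $s_\fa=\langle\alpha,\alpha\rangle_a$, where $\alpha$ is a normalized generator of $\fa$.
\end{definition}

\noindent
Any other normalized generator is $\epsilon\alpha$, where $\epsilon$ is a unit of trivial $S$-type. We have $\langle\epsilon,\cdot\rangle=1$ for every weight. Hence \eqref{swap} gives $\langle\alpha,\epsilon\rangle_a=\langle\alpha,1\rangle_a=1$, and $s_\fa$ is well defined.\\

\noindent
We return to the data $M$, $K$, $g$, $F$ of Section \ref{intro}. Let $S$ contain the primes that ramify in $K/\Q$ and those below a place where $\mathcal{N}_v$ is not the unramified condition. Let $m\infty$ be divisible by the conductor of $K/F$. After we discard the primes above $S$, the set $\mathcal{C}_g$ consists of the degree $1$ primes in a union of ray classes. Archimedean places do not affect the cohomology, as $p$ is odd.

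Let $\fq\in\mathcal{C}_g$ lie over $v$ in $k$ and over $q$ in $\Q$. Then $F_\fq=k_v=\Q_q$, and a decomposition group $G_\fq\subset G_F$ acts on $M$ through $\langle g\rangle$. Restriction to inertia gives an exact sequence
\[
0\to M/(g-1)M\to H^1(G_\fq,M)\xrightarrow{\ \partial\ }M(-1)^g\to0,
\]
where an unramified class is identified with its value at Frobenius. The map $u\mapsto u_*(q)$ splits this sequence. Following \cite{MR}, we call its image the \emph{transverse} subspace. Thus each local class is uniquely a sum
\[
x=x^{\mathrm{ur}}+(\partial x)_*(q),\qquad x^{\mathrm{ur}}\in M/(g-1)M.
\]
Let $\Sel^v$ be the Selmer group with no condition at $v$. By Poitou--Tate duality \cite[Theorem 2.3.4]{MR}, $\partial(\Sel^v)$ is the annihilator of the image of $\Sel^*$ at $v$. So $\partial$ induces an isomorphism $\Sel^v/\Sel\cong U_g$.

\begin{definition}\label{spindef}
For $u\in U_g$, choose $x\in\Sel^v$ with $\partial x=u$. We define $\spin_\fq(u)$ to be the image of $x^{\mathrm{ur}}$ in $V_g$.
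\end{definition}

\noindent
Let $\Sel(v)$ be the Selmer group with the transverse condition at $v$. Directly from the definition, we have an exact sequence
\begin{equation}\label{selseq}
0\to\{z\in\Sel:z|_{G_\fq}=0\}\to\Sel(v)\xrightarrow{\ \partial\ }U_g\xrightarrow{\ \spin_\fq\ }V_g.
\end{equation}

The $u_i$ and $\phi_i$ in \eqref{at} are fixed by $G_F$. Hence $a_t(h\sigma h')=ha_t(\sigma)$ for $h,h'\in G_F$, and $a_t$ vanishes on $G_F$. We identify $\Omega$ with $G_\Q/G_F$ and define a weight by
\[
a(\omega,\omega')=\omega\,a_t(\omega^{-1}\omega').
\]
Its symmetrization satisfies $c(1,\sigma)=c_t(\sigma)$. In particular, the integer $d$ in Theorem \ref{general} is the number of unordered pairs on which $c$ is non-zero.

\begin{proposition}\label{link}
For this weight and each ray class $\cR$, there is a $p$-th root of unity $\eta_\cR$ such that $\psi(\spin_\fq(t))=\eta_\cR s_\fq$ for all $\fq\in\mathcal{C}_g\cap\cR$.
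\end{proposition}

\begin{proof}
By additivity in $t$, we may assume $t=u\otimes\phi$. Let $\pi$ be a normalized generator of $\fq$, and put
\[
y_\pi=\cor_{F/k}u_*(\pi)\in H^1(k,M).
\]
The localization of $y_\pi$ at a place of $k$ is the sum of the local corestrictions from the places of $F$ above it. So $y_\pi$ is unramified away from $S$ and $v$, it has $\partial y_\pi=u$ at $v$, and its localizations above $S$ depend only on $\cR$.

Fix one prime $\fq_0\in\mathcal{C}_g\cap\cR$, with generator $\pi_0$ and a class $x_0$ as in Definition \ref{spindef}. Then $z=x_0-y_{\pi_0}$ is unramified outside $S$. For every $\fq\in\mathcal{C}_g\cap\cR$, the class $y_\pi+z$ agrees with $x_0$ above $S$, so it can serve as $x$ in Definition \ref{spindef}. Therefore $\spin_\fq(t)$ is the value at $\Frob_\fq$ of the character
\[
\phi_*(y_\pi|_{G_F})+\phi_*(z|_{G_F})-(\phi\circ u)_*(q)\in H^1(F,\F_p).
\]
A character in $H^1(F,\F_p)$ that is unramified outside $S$ is constant on $\cR$, by the choice of $m$. We may therefore drop the middle term. For the same reason, we may replace $q$ by $N\pi=\pm qN\fd_\cR$.

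Write $E_\sigma=F\sigma(F)$. The double coset formula gives
\begin{align*}
\phi_*(y_\pi|_{G_F})&=\sum_{\sigma\in G_F\backslash G_k/G_F}\cor_{E_\sigma/F}(\phi\circ\sigma u)_*(\sigma\pi),\\
(\phi\circ u)_*(N\pi)&=\sum_{\sigma\in G_F\backslash G_\Q/G_F}\cor_{E_\sigma/F}(\phi\circ u)_*(\sigma\pi).
\end{align*}
The difference is the sum of $\cor_{E_\sigma/F}a_t(\sigma)_*(\sigma\pi)$ over the non-trivial double cosets. For these $\sigma$, the elements $\pi$ and $\sigma\pi$ are coprime outside $S$, because $q$ is unramified and divides $N\pi$ once. Corestriction of characters is dual to the transfer, which corresponds to extension of ideals. So the term indexed by $\sigma$, evaluated at $\Frob_\fq$, equals $a_t(\sigma)_*(\sigma\pi)$ evaluated at the Artin symbol of $\fq\OO_{E_\sigma}$. Applying $\psi$ gives $[\sigma\pi/\pi]_{a_t(\sigma)}$, and the product of these symbols is $s_\fq$.
\end{proof}

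\begin{proof}[Proof of Theorem \ref{general}(1)]
If $c=0$, then \eqref{swap} gives $s_\fq^2=\eta\langle\pi,\pi\rangle_0=\eta$, which depends only on the ray class. As $p$ is odd, the same is true of $s_\fq$. Now apply Proposition \ref{link}.
\end{proof}

\section{Short character sums}\label{short}
The following is the conjecture of \cite{FIMR}, stated for characters of order $p$. For $p=3$ and $d=12$ it follows from the hypothesis of \cite{FU}.

\begin{conjecture}[Conjecture $C_d$]
There is $\kappa=\kappa(p,d)>0$ such that
\[
\sum_{x\in I}\chi(x)\ll H^{1-\kappa}
\]
for all $H\geq1$, all intervals $I$ of length at most $H$, and all primitive Dirichlet characters $\chi$ of order $p$ and conductor at most $H^d$.
\end{conjecture}

\begin{lemma}\label{imprimitive}
Assume Conjecture $C_d$. Let $\chi$ have order $p$, modulus $r$ and conductor $O(H^d)$. Then its sum over any interval of length $O(H)$ is $\ll r^\varepsilon H^{1-\kappa}$.
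\end{lemma}

\begin{proof}
Let $\chi_0$ be the primitive character inducing $\chi$. The sum over $I$ equals $\sum_{e\mid r}\mu(e)\chi_0(e)\sum_{ey\in I}\chi_0(y)$. Apply the conjecture with a constant multiple of $H$.
\end{proof}

\section{Vinogradov's sieve}\label{sieve}
From here until the end of Section \ref{typeIIsection}, $F$ is any number field and $a$ is any weight whose symmetrization $c$ is non-zero. We let $d$ be the number of unordered pairs on which $c$ is non-zero, and we fix a ray class $\cR$. We use \cite[Proposition 5.2]{FIMR}, in the form given in \cite[\S6]{FU}.

\begin{theorem}\label{vinogradov}
Let $(b_\fa)$ be complex numbers of modulus at most $1$ indexed by the integral ideals of $F$, and let $0<\vartheta,\theta<1$. Suppose that
\begin{gather}
\sum_{N\fa\leq X,\ \fb\mid\fa}b_\fa\ll X^{1-\vartheta+\varepsilon},\label{I}\\
\sum_{N\fa\leq Y_1}\sum_{N\fb\leq Y_2}v_\fa w_\fb b_{\fa\fb}\ll(Y_1+Y_2)^\theta(Y_1Y_2)^{1-\theta+\varepsilon},\label{II}
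\end{gather}
the first uniformly in $\fb$ and the second uniformly in $|v_\fa|,|w_\fb|\leq1$. Then
\[
\sum_{N\fa\leq X}b_\fa\Lambda(\fa)\ll X^{1-\frac{\vartheta\theta}{2+\theta}+\varepsilon}.
\]
\end{theorem}

\noindent
We take $b_\fa=s_\fa$ for $\fa\in\cR$ and $b_\fa=0$ otherwise, and we prove the following.

\begin{proposition}\label{typeI}
Assume Conjecture $C_d$. Then \eqref{I} holds with $\vartheta=\frac1n\min(\frac\kappa4,\frac1{8p})$.
\end{proposition}

\begin{proposition}\label{typeII}
The estimate \eqref{II} holds with $\theta=\frac1{6n}$.
\end{proposition}

\noindent
Prime powers and primes of degree greater than $1$ contribute $O(X^{1/2+\varepsilon})$. Partial summation therefore gives $\sum s_\fq\ll X^{1-\delta}$, where $\fq$ runs over the degree $1$ primes in $\cR$ of norm at most $X$. Since $S$ and $m$ may be enlarged, this and Proposition \ref{link} prove Theorem \ref{general}(2).

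\section{A fundamental domain}
Let $\mathcal{U}$ be the group of totally positive units congruent to $1$ modulo $m$. For $x\in F\otimes\mathbb{R}$, put $\|x\|=\max_\omega|\omega x|$.

\begin{lemma}\label{domain}
There is a fundamental domain $\mathcal{D}$ for $\mathcal{U}$ acting on $(F\otimes\mathbb{R})^\times$ with the following properties. Every $x\in\mathcal{D}$ has $\|x\|\ll|Nx|^{1/n}$. The set $\mathcal{D}(X)=\{x\in\mathcal{D}:|Nx|\leq X\}$ meets every line in $O(1)$ intervals.
\end{lemma}

\begin{proof}
By Dirichlet's unit theorem, $\mathcal{B}=\{x:0<\|x\|\leq C|Nx|^{1/n}\}$ meets every orbit when $C$ is large. If $x$ and $\epsilon x$ both lie in $\mathcal{B}$, then $\|\epsilon\|\leq C^n$, so $\epsilon$ lies in a fixed finite set. Choose real coordinates, and let $\mathcal{D}$ consist of the lexicographically first point of each orbit in $\mathcal{B}$. Then $\mathcal{D}(X)$ is a Boolean combination of $O(1)$ polynomial inequalities of bounded degree, and the lemma follows.
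\end{proof}

\noindent
Each integral ideal prime to $S$ has exactly one normalized generator in $\mathcal{D}$.

\section{Counting exceptional lines}
Choose an integral basis $1,\xi_2,\dots,\xi_n$ of $\OO_F$ with $F=\Q(\xi_2)$. This is possible because some primitive vector of $\OO_F/\Z$ avoids the images of the proper subfields. Put $\mathbb{M}=\bigoplus_{i\geq2}\Z\xi_i$. We will sum along the lines $\Z+\beta$ with $\beta=\sum x_i\xi_i\in\mathbb{M}$. Define
\[
\Delta(\beta)=\prod_{\omega\neq\omega'}(\omega\beta-\omega'\beta),\qquad
\Delta_c(\beta)=\prod_{c(\omega,\omega')\neq0}(\omega\beta-\omega'\beta).
\]
Both products run over ordered pairs, and both are polynomials in $\Z[x_2,\dots,x_n]$.

Let $\ell\notin S$ divide $\Delta(\beta)\neq0$. We call $\ell$ \emph{simple} if exactly one unordered pair of conjugates of $\beta$ becomes equal in $\overline{\F}_\ell$. Let $B(\beta)$ be the product of the primes $\ell\notin S$ that divide $\Delta(\beta)$ and are not simple. Given $Z\geq1$, we call $\beta$ \emph{exceptional} if one of the following holds:
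\begin{enumerate}
\item $\Delta(\beta)=0$;
\item $B(\beta)>Z$;
\item $\Delta_c(\beta)=wy^p$ for some integers $y$ and $1\leq w\leq Z^{3p}$.
\end{enumerate}

\begin{proposition}\label{exceptional}
If $Z\leq H^{1/(8p)}$, then the number of exceptional $\beta\in\mathbb{M}$ with all $|x_i|\leq H$ is $\ll H^{n-1+\varepsilon}Z^{-1}$.
\end{proposition}

\begin{proof}
We have $\Delta=\pm\operatorname{disc}(F)P^2$, where $P\in\Z[x_2,\dots,x_n]$ is the index form. Up to a constant, $P$ is the product of the linear forms $\omega\beta-\omega'\beta$ over unordered pairs. These forms are pairwise non-proportional, by the linear independence of embeddings, and each of them involves $x_2$. So as a polynomial in $x_2$, the form $P$ has constant leading coefficient, and
\[
R(x_3,\dots,x_n)=\operatorname{Res}_{x_2}(P,\partial P/\partial x_2)
\]
is a non-zero polynomial. There are $O(H^{n-2})$ elements $\beta$ with $PR=0$, and these include case (1). We now fix $x_3,\dots,x_n$ with $R\neq0$ and count the possible $x_2$.

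If $\ell\mid B(\beta)$, then two of the linear factors vanish in $\overline{\F}_\ell$. Hence $\ell$ divides $P$ and $\partial P/\partial x_2$, and so it divides $R$. Thus $B(\beta)$ is one of the $O(H^\varepsilon)$ squarefree divisors $B$ of $R$. The congruence $P\equiv0\bmod B$ confines $x_2$ to $O(H^\varepsilon)$ classes modulo $B$. So case (2) occurs for $O(H^{1+\varepsilon}/Z)$ values of $x_2$.

In case (3), fix $w$. Let $\ell\equiv1\bmod p$ be a large prime not dividing $wR$. Modulo $\ell$, the polynomial $\Delta_c$ in $x_2$ is non-constant and all its roots have multiplicity $2$. As $p$ is odd, Weil's bound \cite[Theorem 11.23]{IK} shows that $\Delta_c/w$ is a $p$-th power for only $\ell/p+O(\sqrt\ell)\leq\ell/2$ residues $x_2$. There are $\gg H^{1/2}/\log H$ such primes up to $H^{1/2}$. The large sieve \cite[Theorem 7.14]{IK} therefore leaves $O(H^{1/2}\log H)$ values of $x_2$. Summing over $w$ gives $O(H^{7/8}\log H)$, which is $O(H^{1+\varepsilon}/Z)$.
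\end{proof}

\section{Sums of type I}
We first compute the spin symbol on a line.

\begin{lemma}\label{line}
Let $\beta\in\mathbb{M}$ with $\Delta(\beta)\neq0$. As $x$ runs over the integers for which $\alpha=x+\beta$ has a given $S$-type, we have
\[
\langle\alpha,\alpha\rangle_a=\eta\prod_{\ell\mid\Delta(\beta),\ \ell\notin S}f_\ell(x).
\]
Here $\eta$ is a constant of modulus $1$, and $f_\ell$ has period $\ell$ and modulus at most $1$. If $\ell$ is simple, then $f_\ell(x)=\chi_\ell(x+r_\ell)$ for an integer $r_\ell$ and a Dirichlet character $\chi_\ell$ modulo $\ell$ of order dividing $p$. This character is principal if and only if $p\mid v_\ell(\Delta_c(\beta))$.
\end{lemma}

\begin{proof}
For each pair $(\omega,\omega')$, reduction modulo $\omega\alpha$ and \eqref{recip} give
\[
\sym{\omega'\alpha}{\omega\alpha}=\sym{\omega'\beta-\omega\beta}{\omega\alpha}=\eta_{\omega,\omega'}\sym{x+\omega\beta}{\omega'\beta-\omega\beta},
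\]
where all symbols carry the index $a(\omega,\omega')$, and $\eta_{\omega,\omega'}$ does not depend on $x$. Multiply over the orbits, and let $f_\ell(x)$ be the contribution of the primes above $\ell$ on the right. This proves the first statement.

Let $\ell$ be simple, with colliding pair $\{\omega_1,\omega_2\}$. Then $\Frob_\ell$ preserves this pair, so the common reduction of $\omega_1\beta$ and $\omega_2\beta$ is some $r_\ell\in\F_\ell$. Only $(\omega_1,\omega_2)$ and $(\omega_2,\omega_1)$ contribute to $f_\ell$, so $f_\ell(x)=\chi_\ell(x+r_\ell)$ for a character $\chi_\ell$ of order dividing $p$. Put
\[
e=v_\ell(\omega_1\beta-\omega_2\beta),\qquad a_1=a(\omega_1,\omega_2),\qquad a_2=a(\omega_2,\omega_1).
\]
Then $v_\ell(\Delta_c(\beta))$ is $2e$ if $a_1+a_2\neq0$, and it is $0$ otherwise. So we must show that $\chi_\ell$ is principal if and only if $e(a_1+a_2)=0$. This is clear if $a_1=a_2=0$, so we exclude that case. When $\ell\equiv1\bmod p$ and $y\in\F_\ell^\times$, let $\zeta(y)\in\mu_p$ be the lift of $y^{(\ell-1)/p}$.

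Suppose $\Frob_\ell$ fixes $\omega_1$ and $\omega_2$. Then it fixes $a_1$ and $a_2$, so $\ell\equiv1\bmod p$. Two primes of degree $1$ contribute, and
\begin{equation}\label{localchar}
\chi_\ell(y)=\psi\big(e(a_1+a_2)(\zeta(y))\big).
\end{equation}

Suppose instead that $\Frob_\ell$ interchanges $\omega_1$ and $\omega_2$. Then $a_2=\ell^{-1}a_1$ and $\ell\equiv\pm1\bmod p$. One prime of degree $2$ contributes, and its residue symbol at $y$ is $y^{(\ell^2-1)/p}$. If $\ell\equiv-1$, this equals $1$, and also $a_1+a_2=0$. If $\ell\equiv1$, it equals $\zeta(y)^2$ and $a_1=a_2$, so \eqref{localchar} holds again. In every case the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{typeI}]
We may assume that $X$ is large and that $\fb$ is prime to $S$. The sum in \eqref{I} is the sum of $\langle\alpha,\alpha\rangle_a$ over the $\alpha\in\fb\cap\mathcal{D}(XN\fd_\cR)$ that satisfy \eqref{normalized}. The coordinates of these $\alpha$ are bounded by some $H\asymp X^{1/n}$. Put $Z=H^{n\vartheta}$. If $N\fb>Z$, the trivial bound $O(X/Z)$ suffices, so assume $N\fb\leq Z$.

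Write $\alpha=x+\beta$ with $x\in\Z$ and $\beta\in\mathbb{M}$. By Proposition \ref{exceptional}, the exceptional $\beta$ contribute $O(H^{n+\varepsilon}/Z)$. Fix any other $\beta$, and put
\[
T=m\,N\fd_\cR\,N\fb\,B(\beta)\leq Z^3.
\]
We split the sum over $x$ into classes $x=x_0+Ty$. On each class, the congruence conditions on $\alpha$ and the factors $f_\ell$ with $\ell\mid T$ are constant. By Lemma \ref{domain}, the archimedean conditions restrict $y$ to $O(1)$ intervals of length $O(H)$.

Let $r$ be the product of the primes that divide $\Delta(\beta)$ but not $T$. All of them are simple. By Lemma \ref{line} and the Chinese remainder theorem, the summand is a constant of modulus at most $1$ times $\chi(y+y_0)$, where $\chi=\prod_{\ell\mid r}\chi_\ell$ and $y_0\in\Z$.

If $\chi$ were principal, then $p$ would divide $v_\ell(\Delta_c(\beta))$ for every $\ell\nmid T$, and $\beta$ would be exceptional. So $\chi$ has order $p$. The square of its conductor divides $\Delta_c(\beta)$, so the conductor is $O(H^d)$. By Lemma \ref{imprimitive}, the line contributes $O(Z^3H^{1-\kappa+\varepsilon})$. There are $O(H^{n-1})$ lines and $Z^4\leq H^\kappa$, so the total is $O(H^{n+\varepsilon}/Z)$.
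\end{proof}

\section{Sums of type II}\label{typeIIsection}
Put $\gamma(\alpha,\xi)=\langle\alpha,\xi\rangle_c$. If $\alpha$ is a normalized generator of $\fa$, then $\gamma(\alpha,\cdot)$ is a completely multiplicative function on $\OO_F/N\fa\,\OO_F$.

\begin{lemma}\label{orthogonality}
Let $\alpha,\alpha'$ be normalized generators of $\fa,\fa'$, and suppose that $Q=N(\fa\fa')$ is not squarefull. Then
\[
\sum_{\xi\in\OO_F/Q\OO_F}\gamma(\alpha,\xi)\overline{\gamma(\alpha',\xi)}=0.
\]
\end{lemma}

\begin{proof}
It is enough to find an invertible $\xi$ at which the summand is not $1$. Let $\ell$ divide $Q$ exactly once, and say $\ell\mid N\fa$. Exactly one $\omega_1\in\Omega$ has $v_\ell(\omega_1\alpha)>0$. This valuation is $1$, and $\Frob_\ell$ fixes $\omega_1$. The $\Frob_\ell$-orbits of pairs $(\omega_1,\omega')$ correspond to the primes $\mathfrak{l}'\mid\ell$ of $F$ that do not divide $\fa$, and $\omega'$ identifies $\OO_F/\mathfrak{l}'$ with the residue field of $\fL_{\omega_1,\omega'}$.

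Since $c\neq0$ and $G_\Q$ is transitive on $\Omega$, some $\omega'$ has $c(\omega_1,\omega')\neq0$. Choose $\xi$ that is not a $p$-th power modulo the corresponding $\mathfrak{l}'$ and is $1$ modulo all other primes dividing $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{typeII}]
We may restrict $\fa$ and $\fb$ to ray classes $\cR_1$ and $\cR_2$ with $\cR_1\cR_2=\cR$. Let $\alpha,\beta\in\mathcal{D}$ be their normalized generators. Choose an $S$-unit $\epsilon$ such that $\epsilon\alpha_{\cR_1}\alpha_{\cR_2}$ is normalized. Then $\epsilon\alpha\beta$ is a normalized generator of $\fa\fb$, and \eqref{swap} gives
\[
s_{\fa\fb}=\eta\,\langle\epsilon\alpha,\epsilon\alpha\rangle_a\,s_\fb\,\gamma(\alpha,\beta)
\]
with $\eta$ constant. So we must bound $\Sigma=\sum_{\alpha,\beta}v_\alpha w_\beta\gamma(\alpha,\beta)$ for coefficients of modulus at most $1$. As $c=c^T$, equation \eqref{swap} allows us to assume $Y_1\leq Y_2$.

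Put $j=3n$. A product of $j$ of the elements $\beta$ lies in a box $\mathcal{X}\subset\OO_F$ of side $L\asymp Y_2^3$, and each $\xi\in\mathcal{X}$ is such a product in $O(Y_2^\varepsilon)$ ways. H\"older's inequality gives
\[
|\Sigma|^j\ll Y_1^{j-1}\sum_\alpha\Big|\sum_\beta w_\beta\gamma(\alpha,\beta)\Big|^j
\ll Y_1^{j-1}Y_2^\varepsilon\sum_{\xi\in\mathcal{X}}\Big|\sum_\alpha v'_\alpha\gamma(\alpha,\xi)\Big|
\]
for some $v'_\alpha$ of modulus $1$. By the Cauchy--Schwarz inequality,
\[
|\Sigma|^{2j}\ll Y_1^{2j-2}Y_2^{j+\varepsilon}\sum_{\alpha,\alpha'}\Big|\sum_{\xi\in\mathcal{X}}\gamma(\alpha,\xi)\overline{\gamma(\alpha',\xi)}\Big|.
\]
There are $O(Y_1^{1+\varepsilon})$ pairs for which $N(\fa\fa')$ is squarefull, and for these we bound the inner sum by $O(Y_2^j)$. For the other pairs, Lemma \ref{orthogonality} bounds it by $O(Y_1^2L^{n-1})=O(Y_2^j/Y_1)$. Hence $|\Sigma|^{2j}\ll(Y_1Y_2)^{2j+\varepsilon}Y_1^{-1}$, which proves the proposition.
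\end{proof}

\section{Level-raising and Hecke algebras}
We now deduce the remaining results of Section \ref{intro} from Theorem \ref{general}. Every unramified degree $1$ prime of $k$ with Frobenius conjugate to $g$ lies under the same number of primes in $\mathcal{C}_g$. Relative densities in a Chebotarev class of $k$ may therefore be computed in the sets $\mathcal{C}_g$, with $K$ large enough to define the class.

\begin{proof}[Proof of Corollary \ref{matrix}]
The spin is $\F$-linear by construction. Fix an $\F$-basis $(u_i)$ of $U_g$. The non-trivial characters of $\Hom_\F(U_g,V_g)$ correspond to the tensors $t=\sum u_i\otimes\phi_i$ with some $\phi_i\neq0$. We must show that $c_t\neq0$ for these. For $\sigma\in G_k$ we have
\begin{equation}\label{ct}
c_t(\sigma)=\sum\phi_i\circ(\sigma u_i)+\sum(\sigma\phi_i)\circ u_i-\sum\phi_i\circ u_i-\sigma\sum\phi_i\circ u_i.
\end{equation}
The four terms are matrix coefficients of the irreducible modules $M(-1)$, $M^\vee$, $\F_p$ and $\widehat\mu$. By hypothesis, the first module is not isomorphic to any of the others. By the Jacobson density theorem, an element of $\F_p[G_k]$ can act as any prescribed $\F$-endomorphism of $M(-1)$ while killing the other three modules. So $c_t=0$ would give $\sum\phi_i\circ u_i'=0$ for all choices of $u_i'\in M(-1)$, and then every $\phi_i$ would vanish.
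\end{proof}

\begin{proof}[Proof of Theorem \ref{eisenstein}]
Take $k=\Q$, $M=\F_p(-1)$ and $\mathcal{N}_p=0$, with the unramified condition elsewhere. Herbrand's theorem gives $\Sel=0$, since $B_2=1/6$. Wiles' formula then gives $\Sel^*=0$, as all its terms vanish. So we may take $K=\Q(\mu_p)$ and $g=1$, and both $U_g$ and $V_g$ are lines.

Let $\fq$ lie over $N\equiv1\bmod p$. Let $x$ span $\Sel^N$, and let $b$ be the Kummer class of $N$. By \cite[Theorem 1.2.1]{WWE}, the rank of $\mathbb{T}^0_N$ is at least $2$ if and only if $b\cup x=0$ in $H^2(\Z[1/Np],\F_p)$. (The finite flat condition imposed there on $x$ is $\mathcal{N}_p=0$, by the connected-\'etale sequence.)

This $H^2$ injects into the sum of the local groups at $p$ and $N$. Indeed, the kernel is dual to the group of classes in $H^1(\Z[1/Np],\mu_p)=\langle p,N\rangle$ that are trivial at both primes, which is zero. At $p$ the class $x$ vanishes. At $N$ we have $b\cup b=0$, so $b\cup x=b\cup x^{\mathrm{ur}}$, which vanishes exactly when $x^{\mathrm{ur}}$ does. Thus the rank is $1$ if and only if $\spin_\fq\neq0$.

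Let $\chi$ be the mod $p$ cyclotomic character. For $t\neq0$, equation \eqref{ct} shows that $c_t$ is a non-zero multiple of
\[
\chi^{-2}+\chi-1-\chi^{-1}=\chi^{-2}(\chi-1)^2(\chi+1).
\]
So Theorem \ref{general}(2) applies with $d=(p-1)(p-3)/2$, and the spin is equidistributed.
\end{proof}

\noindent
For the rest of the paper, $M=\Ad^0(\rhobar)$, and $\chi$ is the $p$-adic cyclotomic character. We use two standard facts from deformation theory.
\begin{enumerate}
\item[(D1)] If all local conditions are formally smooth, then the deformation ring is a quotient of a power series ring over $W(\F)$ in $\dim_\F\Sel$ variables by at most $\dim_\F\Sel^*$ relations \cite{Bockle}.
\item[(D2)] At an eligible prime $v$, the \emph{Steinberg} deformations are those conjugate to an unramified twist of $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$. They form a formally smooth condition. In a basis where $\rhobar|_{G_v}$ has this shape, its tangent space is the image of $H^1(k_v,\F e)$ in $H^1(k_v,M)$, where $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ \cite[\S1]{Taylor}.
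\end{enumerate}

\begin{proof}[Proof of Corollary \ref{oneprime}]
Use the basis of (D2), and fix a generator $\zeta$ of $\mu_p$. In case (a), $g$ acts on $M$ with the distinct eigenvalues $Nv$, $1$, $Nv^{-1}$, and we take the basis to diagonalize Frobenius. In case (b), $g$ acts by a single unipotent Jordan block.

In both cases $M(-1)^g$ is the line spanned by $u:\zeta\mapsto e$, and $e\in(g-1)M$. So the tangent space in (D2) is the transverse subspace. Moreover, $\tr(Y\,\cdot)$ identifies $M/(g-1)M$ with $\F$, where $Y=\operatorname{diag}(1,-1)$ in case (a) and $Y=e$ in case (b).

The hypothesis gives $U_g=\F u$ and $V_g=M/(g-1)M$. By \eqref{selseq}, the Selmer rank increases by $1$ if $\spin_\fq=0$ and is unchanged otherwise. It remains to show that $c_t\neq0$ for $t=u\otimes\phi$, where $\phi=\operatorname{Tr}_{\F/\F_p}(\lambda\tr(Y\,\cdot))$ and $\lambda\in\F^\times$.

Note that $\phi\circ u=0$. The group $\SL_2(\F)$ is generated by elements of order $p$, so it lies in $\rhobar(G_{k(\mu_p)})$. Let $\sigma\in G_{k(\mu_p)}$ map to $h=\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)\in\SL_2(\F)$. Then $c_t(\sigma)(\zeta)=\phi(heh^{-1}+h^{-1}eh)$, and
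\[
heh^{-1}+h^{-1}eh=\begin{pmatrix}z(w-x)&x^2+w^2\\-2z^2&z(x-w)\end{pmatrix}.
\]
So $c_t(\sigma)(\zeta)$ is the trace of $2\lambda z(w-x)$ in case (a) and of $-2\lambda z^2$ in case (b). The expression $z(w-x)$ takes every value in $\F$, and the squares span $\F$ over $\F_p$. Hence $c_t\neq0$, and Theorem \ref{general}(2) shows that the spin is equidistributed.
\end{proof}

\begin{remark}
A class as in Corollary \ref{oneprime} exists whenever there is an eligible prime of type (a), as one sees by replacing $g$ by its prime-to-$p$ part. In Ramakrishna's example we have $n=8$, and $c_t$ is non-zero on three cosets. So $d=12$, in agreement with the hypothesis of \cite{FU}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
At an eligible prime, the transverse and unramified subspaces are both lines. By Wiles' formula, the Selmer and dual Selmer groups for $R^{(v)}$ therefore have equal dimension. By (D1), $R^{(v)}\cong W(\F)$ if and only if $\Sel(v)=0$. By Corollary \ref{oneprime}, this happens with density $1-1/\#\F$.

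If the resulting lift is unramified at $v$, then it equals $\rho$. In that case $\Frob_v$ is a zero of the function
\[
f=\tr\Ad^0(\rho)-\chi-1-\chi^{-1}.
\]
We show as in \cite[\S2]{KLR2} that such primes have density zero. Let $\mathcal{G}\subset\mathrm{PGL}_2\times\mathbb{G}_m$ be the Zariski closure of the image of $(\Ad^0(\rho),\chi)$. Since $\Ad^0(\rho)$ is absolutely irreducible, the Lie algebra of the first projection of $\mathcal{G}$ is $0$ or $\mathfrak{sl}_2$. The second projection is surjective, so $\mathcal{G}$ contains $1\times\mathbb{G}_m$. Hence $f$ does not vanish identically on any component of $\mathcal{G}$. Its zeros in the Galois image then form a closed set of Haar measure zero \cite[Proposition 2.3]{KLR2}, and the Chebotarev density theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ribet}]
For large $p$ we have $p\nmid6N$, and $\rhobar=A[p]$ is surjective and ramified at every prime dividing $N$. Also, only one newform of level $N$ has this residual representation.

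Consider the deformations with determinant $\chi$ that are finite flat at $p$ and minimally ramified at all other primes outside a set $\Sigma$. By the modularity lifting theorem \cite[Theorem 3.42]{DDT}, their deformation ring $R_\Sigma$ is reduced and finite flat over $\Z_p$, and its $\overline{\Q}_p$-points are the newforms whose representations satisfy these conditions. Thus $R_\emptyset=\Z_p$. The minimal conditions are formally smooth, and their Selmer and dual Selmer groups have equal dimension \cite[\S2]{DDT}. So the Tate module of $A$ is rigid.

The primes $q\nmid Np$ in the statement are the eligible primes of type (a). The ring $R^{(q)}$ is a quotient of $R_{\{q\}}$, so it is finite over $\Z_p$ with reduced generic fibre. By (D1) it has a presentation with no more relations than variables, so it is flat. Its rank is therefore the number of its $\overline{\Q}_p$-points.

By local-global compatibility, these points are the newforms of level $Nq$ with residual representation $\rhobar$. The form of level $N$ does not occur, because $|a_q(A)|<q+1$. So the number of newforms is $1$ if $\Sel(q)=0$, and it is at least $2$ otherwise. Corollary \ref{oneprime} gives the stated densities.
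\end{proof}

\end{document}
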